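\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\K}{{\cal K}}
\newcommand{\Qb}{\bar Q}
\newcommand{\del}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\begin{document}

\begin{center}
{\bf $(2,2)$ $\sigma$-MODELS IN SUPERSPACE TO ALL ORDERS\\ IN THE DERIVATIVE EXPANSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}
\begin{quote}\small
Near a regular point of its target, every two-derivative $(2,2)$ non-linear
$\sigma$-model can be written with chiral, twisted chiral and semi-chiral
superfields. We determine when this remains true after arbitrary higher
derivative corrections are added to the action and to the supersymmetry
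transformations. We classify the on-shell invariants of dimension $d\geq3$ on any
small generalized K\"ahler patch. This yields a necessary and sufficient condition
for a superspace Lagrangian to exist to all orders: the chiral and twisted chiral
coordinates must survive as BRST closed operators. The condition holds whenever
both R-symmetries are preserved. It also holds for all targets of dimension at
most six and, if the corrections preserve $(-1)^{F_L}$, at most ten. Explicit
models in dimensions eight and twelve show that both bounds are sharp.
\end{quote}

\section{Introduction and conclusions}

Sevrin and Troost \cite{st} conjectured that chiral, twisted chiral \cite{GHR}
and semi-chiral \cite{BLR} superfields suffice for an off-shell description of
all $(2,2)$ $\sigma$-models. The first two types were known to account for the
kernel of the commutator of the two complex structures \cite{IKR}. Lindstr\"om,
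Ro\v{c}ek, von Unge and Zabzine \cite{LRUZ} proved the conjecture near every
regular point. A geometric construction of the potential that needs no
regularity was given later in \cite{BGZ,AGJ}.

All these results concern actions with two derivatives, where dimensional
analysis fixes the form of the supersymmetry transformations. An effective
action has terms with any number of derivatives, and its transformations are
corrected as well. One can produce such actions in superspace, but it is not
clear that all of them arise that way. Here we settle this question. Precise
definitions follow in section 2.

\begin{theorem}
Let $L$ be a $(2,2)$ $\sigma$-model with arbitrary higher derivative corrections,
on a small ball around a regular point. Let its leading term have $n_c$ chiral
coordinates $z$ and $n_t$ twisted chiral coordinates $w$. The following are
equivalent.
\begin{enumerate}
\item[(a)] To all orders, after a field redefinition, $L$ follows from a single
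full superspace integral of chiral, twisted chiral and semi-chiral superfields
and their derivatives.
\item[(b)] The coordinates $z$ and $w$ can be completed by higher order terms to
operators that are annihilated on-shell by the corrected supercharges
$\Qb_++\Qb_-$ and $\Qb_++Q_-$ respectively.
\end{enumerate}
Both hold in each of the following cases.
\begin{enumerate}
\item $L$ preserves the vector and the axial R-symmetry.
\item $n_c,n_t\leq3$. This covers all targets of dimension at most six.
\item $L$ has only terms of even dimension, and $n_c,n_t\leq5$. This covers all
targets of dimension at most ten.
\end{enumerate}
Both fail for a theory on $\mathbb C^4$, and for a theory on $\mathbb C^6$ that
has only terms of even dimension.
\end{theorem}

Having only terms of even dimension is the same as invariance under
$(-1)^{F_L}$. We assume nothing about the algebra of the corrected
transformations, since its on-shell closure turns out to be automatic. The
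two-derivative theorem of \cite{LRUZ} is the starting point of our induction.

The main step is a classification of on-shell invariants, which is valid at
non-regular points too. Modulo D-terms, those of dimension $d\geq3$ are given by
the BRST cohomology in degree $2d-2$ of the topologically twisted models. At a
regular point this cohomology consists of holomorphic polyvector fields in the
chiral or in the twisted chiral directions. These are the only obstructions.

Several ingredients have precedents. For K\"ahler targets, multi-fermion F-terms
and their relation to the B-model were described by Beasley and Witten
\cite{BW}. The BRST cohomology of the twisted generalized K\"ahler model is due
to Kapustin and Li \cite{KL}, and the reduction of half-twisted operators to a
Dolbeault complex is familiar from, e.g., \cite{Kap}. Cohomological
classifications of supersymmetric deformations of gauge theories are found in
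\cite{coh}. Our counterexamples use complex linear superfields \cite{GS}. Higher
derivative terms are known to spoil their duality with chiral superfields by
creating new vacua \cite{FKU}. In our examples the duality fails already at first
order around the ordinary vacuum. To our knowledge the completeness of the list
of invariants, the all-order criterion and the sharp bounds are new.

The results are classical and local on the target, and the derivative expansion
is a formal series. We make no claim about convergence or global patching, and we
do not classify all the obstructed theories.

\section{$N=(2,2)$ $\sigma$-models with higher derivatives}

\subsection{The leading order}

We write $J_\pm$ for the two complex structures. A bar denotes complex
conjugation, which does not reverse the order of factors. The real $(1,1)$
derivatives obey $D_\pm^2=\del_\pm$ and $\{D_+,D_-\}=0$. Fix a coordinate ball
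$U$ in the target, small enough to carry holomorphic coordinates for both $J_\pm$
and to be Stein for both. This is possible because the squared radius is strictly
plurisubharmonic near the centre for any complex structure.

The component fields $\varphi^A$ are $\phi^a$, $D_\pm\phi^a$ and $D_+D_-\phi^a$
at $\theta=0$. Let $\B$ be the algebra of polynomials in $D_+^mD_-^n\phi^a$,
$m+n>0$, whose coefficients are smooth complex functions on $U$. We give
$D_+^mD_-^n\phi$ the {\it weight} $(m,n)$ and write $\B^{m,n}$ for the
homogeneous parts. A Lorentz scalar of dimension $d$ has weight $(d,d)$. The sign
$\simeq$ means equality up to total $\del_\pm$-derivatives. A {\it symmetry} of
$L$ is a derivation $X$ that commutes with $\del_\pm$ and has $XL\simeq0$.

The two-derivative Lagrangian and its field equation are
\begin{equation}
L_0=D_+D_-\big[(g_{ab}+b_{ab})D_+\phi^aD_-\phi^b\big],\qquad
D_+D_-\phi^a+\Gamma^a{}_{bc}D_+\phi^bD_-\phi^c=0. \label{eom}
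\end{equation}
The equation says that $D_\pm\phi$ is covariantly constant along $D_\mp$, for a
connection that preserves $J_\pm$. The extra supersymmetries $\wh D_\pm$
anticommute with $D_+$ and $D_-$, and act by $\wh D_\pm\phi=J_\pm D_\pm\phi$
\cite{GHR}. Put
\begin{equation}
Q_\pm=\tfrac12(D_\pm-i\wh D_\pm),\qquad \Qb_\pm=\tfrac12(D_\pm+i\wh D_\pm),\qquad
Q^4=Q_+\Qb_+Q_-\Qb_- .
\end{equation}
On-shell, the only non-zero anticommutators are $\{Q_\pm,\Qb_\pm\}=\del_\pm$. A
{\it D-term}, or full superspace integral, is an expression $Q^4M$.

A point is {\it regular} if the ranks of $J_+\pm J_-$ are constant near it. The
theorem of \cite{LRUZ} provides complex coordinates $z^i,w,l,r$ near such a
point, numbering $n_c,n_t,n_s,n_s$, and a real function $K$ with two properties.
Subscripts on $K$ denote derivatives, and $K_i=\del K/\del z^i$.
\begin{enumerate}
\item[(P1)] The functions $(z,w,l,K_l)$ are holomorphic coordinates for $J_+$,
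and $(z,\bar w,r,K_r)$ are holomorphic coordinates for $J_-$.
\item[(P2)] Promote the coordinates to $(2,2)$ superfields with
$\Qb_\pm z=\Qb_+w=Q_-w=\Qb_+l=\Qb_-r=0$. Their algebra $\wh\B$, on which
supersymmetry closes off-shell, is obtained from $\B$ by adjoining $2n_s$ pairs
of real spinor $(1,1)$ superfields $\Lambda_\pm$.\footnote{These are the
auxiliary spinors of the semi-chiral fields, shifted by their on-shell values and
rescaled with the invertible matrix of mixed left-right derivatives of $K$.}
One has
\begin{equation}
Q^4K\simeq L_0+D_+D_-(\Lambda_+\cdot\Lambda_-), \label{red}
\end{equation}
and setting $\Lambda=0$ in the transformations of the $\varphi^A$ gives those of
$L_0$.
\end{enumerate}
At a regular point we take $U$ to be a ball in these coordinates. Replacing $J_-$
by $-J_-$ exchanges $Q_-$ with $\Qb_-$, $z$ with $w$ and $r$ with $\bar r$. We
call this the mirror map.

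\subsection{The corrections}

A {\it $(2,2)$ theory} is a real formal series
\begin{equation}
L=L_0+\sum_{k\geq1}t^kL_k,\qquad L_k\in\B^{k+2,k+2},
\end{equation}
that has a symmetry $q^L=q+O(t)$ for each $q\in\{Q_\pm,\Qb_\pm\}$. The length $t$
has weight $(-1,-1)$, and all series are homogeneous in weight. Two theories are
{\it equivalent} if they differ by total derivatives and a real local field
redefinition $\varphi^A\to\varphi^A+O(t)$.

Consider a series $\wh L=Q^4K+\sum t^k\wh L_k$ in $\wh\B[[t]]$. By
eq.~(\ref{red}), the field equations of the components of $\Lambda$ have the form
$\Lambda=O(t)$ and are solved uniquely by iteration. Substituting the solution
gives the {\it reduction} of $\wh L$. Its coefficient of $t^k$ is
$\wh L_k|_{\Lambda=0}$ plus terms fixed by the lower orders. The same
substitution turns symmetries of $\wh L$ into symmetries of the reduction, and
identifies the two on-shell theories. Statement (a) of the theorem means that $L$
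is equivalent to the reduction of
\begin{equation}
Q^4\K,\qquad \K=K+\sum_{k\geq1}t^kK_{(k)},\qquad K_{(k)}\in\wh\B^{k,k}\ \mbox{real}.
\end{equation}

A {\it vector R-symmetry} is an even symmetry $R$ of weight zero whose leading
term annihilates the $\phi^a$, and which obeys $[R,\Qb^L_\pm]=\Qb^L_\pm$ and
$[R,Q^L_\pm]=-Q^L_\pm$ on-shell. An axial R-symmetry is its mirror image.

\subsection{The field equations}

Let $E_A$ be the Euler--Lagrange derivatives of $L_0$, and let $\A$ be the
quotient of $\B$ by the $E_A$ and their derivatives. Eq.~(\ref{eom}) determines
all mixed derivatives $D_+^mD_-^n\phi$ with $m,n\geq1$. So a triangular change of
variables makes $\B$ the polynomial algebra over $C^\infty(U)$ in $D_+^m\phi$,
$D_-^n\phi$ and the $\del_+^j\del_-^hE_A$. Therefore
\begin{equation}
\A=C^\infty(U)\otimes S_+\otimes S_-,\qquad
S_\pm=\mathbb C[D_\pm\phi^a,D_\pm^2\phi^a,\ldots].
\end{equation}
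Replacing the $E_A$ by the Euler--Lagrange derivatives of $L$ is an automorphism
of $\B[[t]]$ that is the identity at $t=0$. Hence the on-shell algebra $\A_L$ of
$L$ is $\A[[t]]$, with a deformed action of $\del_\pm$. Every symmetry of $L$
acts on $\A_L$.

\begin{lemma}\label{rigid}
Let $m,n\geq1$.
\begin{enumerate}
\item[(i)] $\del_+$ is injective on $\A^{m,\bullet}$, and $\del_-$ is injective
on $\A^{\bullet,n}$.
\item[(ii)] If $X\in\A^{m+2,n}$ and $Y\in\A^{m,n+2}$ obey $\del_-X=\del_+Y$, then
$X=\del_+G$ and $Y=\del_-G$ for some $G\in\A^{m,n}$.
\item[(iii)] A derivation of $\A$ of weight $(m,n)$ that commutes with $\del_\pm$
vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $\A$ by polynomial degree, which is bounded at each weight. By
eq.~(\ref{eom}), mixed derivatives contain only terms of degree at least two. So
the degree preserving part $\del_\pm^0$ of $\del_\pm$ acts only on $S_\pm$, by
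$D_\pm^j\phi\mapsto D_\pm^{j+2}\phi$. It is injective in positive weight, as one
sees from the highest derivative present. This proves (i). The tensor product of
the two injections $S_+^m\to S_+^{m+2}$ and $S_-^n\to S_-^{n+2}$ is a complex
that is exact except at its last term. This is (ii) for $\del^0_\pm$, and
induction on the degree gives (ii).

For (iii), suppose the derivation $X$ is non-zero, and let $h$ be the lowest
degree occurring in $X\phi$ and $XD_\pm\phi$. Since $\del_+\del_-\phi$ and
$\del_\mp D_\pm\phi$ have degree at least two, their images under $X$ have degree
at least $h+1$. So the parts of degree $h$ of $X\phi$ and $XD_\pm\phi$ are
annihilated by $\del_+^0\del_-^0$ and $\del_\mp^0$ respectively. Both their
weights are positive, so they vanish, a contradiction.
\end{proof}

By (iii), the $q^L$ are unique on $\A_L$ and obey the standard algebra there.
Indeed, the lowest order of any discrepancy would be a derivation of the
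excluded kind. The same holds modulo any power of $t$. Statement (b) of the
theorem refers to $\A_L$, and is therefore a property of the equivalence class of
$L$.

\section{Supersymmetric invariants}

\subsection{One supercharge}

\begin{lemma}\label{dolb}
$Q_+$ and $\Qb_+$ are exact at $\A^{m,n}$ for $m\geq1$. Likewise $Q_-$ and
$\Qb_-$ are exact at $\A^{m,n}$ for $n\geq1$.
\end{lemma}

\begin{proof}
It suffices to treat $\Qb_+$. Let $\zeta$ be holomorphic coordinates for $J_+$.
The generators $D_+^m\zeta$ and $D_+^m\bar\zeta$ consist of
$\rho_+=\Qb_+\bar\zeta=D_+\bar\zeta$ and the pairs
\begin{equation}
(u_+,\Qb_+u_+),\qquad
u_+\in\{\del_+^jQ_+\zeta,\ \del_+^{j+1}\bar\zeta\ :\ j\geq0\}. \label{pairs}
\end{equation}
The connection in eq.~(\ref{eom}) preserves $J_+$, so $D_-\rho_+$ lies in
$\rho_+\A^{0,\bullet}$, the span of the $\rho_+$ over $\A^{0,\bullet}$. This
space is thus stable under $D_-$. It contains $\Qb_+f$ for every function $f$,
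and $\Qb_+$ anticommutes with $D_-$. Hence
\begin{equation}
\Qb_+\A^{0,\bullet}\subset\rho_+\A^{0,\bullet}. \label{incl}
\end{equation}
It follows that $(\A,\Qb_+)$ is the tensor product of the subcomplex
$\A^{0,\bullet}[\rho_+]$ with the polynomial algebra on the pairs (\ref{pairs}).
The latter has cohomology $\mathbb C$.

Now $\A^{0,n}$ is the space of sections of a vector bundle of finite rank on $U$,
and $\A^{0,n}[\rho_+]$ is the space of $(0,\bullet)$-forms with values in it. On
these forms $\Qb_+$ is a $\bar\del$-operator of square zero. Such an operator
makes the bundle holomorphic \cite{KM}. On a Stein manifold the Dolbeault
cohomology of a holomorphic vector bundle vanishes in positive degree \cite{Hor}.
\end{proof}

\subsection{Four supercharges}

An {\it invariant} is an element $I\in\A$ with $qI\simeq0$ for all four $q$.
Choose $q_+\in\{Q_+,\Qb_+\}$ and $q_-\in\{Q_-,\Qb_-\}$, and let $\bar q_\pm$ be
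their conjugates. If $q_+O=q_-O=0$, then the {\it F-term} $\bar q_+\bar q_-O$ is
an invariant. We grade the cohomology of $q_++q_-$ by $m+n$.

\begin{proposition}
Let $d\geq3$. The ball $U$ need not be regular. The invariants of weight $(d,d)$,
modulo total derivatives and D-terms, form the space
\begin{equation}
\bigoplus_{q_+,q_-}H^{2d-2}(\A,q_++q_-).
\end{equation}
The F-term $\bar q_+\bar q_-O$ corresponds, up to a sign, to the class of $O$ in
the summand $(q_+,q_-)$.
\end{proposition}

We will apply the following observation once to each chirality.

\begin{lemma}\label{one}
Let $N$ be a graded vector space with operators $Q,\Qb$ of degree one and square
zero. Suppose $\del=\{Q,\Qb\}$ is injective on $N^{d-1}$ and $N^d$.
\begin{enumerate}
\item[(i)] For $M\in N^{d-2}$, one has $Q\Qb M\in\del N$ if and only if
$M\in\ker Q+\ker\Qb$.
\item[(ii)] The $I\in N^d$ with $QI,\Qb I\in\del N$, modulo
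$\del N^{d-2}+Q\Qb N^{d-2}$, form $H^{d-1}(N,Q)\oplus H^{d-1}(N,\Qb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $QI=\del V$ and $\Qb I=\del V'$, with $V$ and $V'$ unique. Injectivity of
$\del$ gives $QV=0$, $\Qb V'=0$ and $I=\Qb V+QV'$. Conversely this formula gives
such an $I$ for any $V\in\ker Q$ and $V'\in\ker\Qb$. Under this bijection
$\del M'$ corresponds to $(QM',\Qb M')$, and $Q\Qb M$ corresponds to $(0,\Qb M)$.
Both claims follow.
\end{proof}

\begin{proof}[Proof of the proposition]
{\it Step 1.} For $n\geq3$ put $N^{h,n}=\A^{h,n}/\del_-\A^{h,n-2}$. By Lemma
\ref{rigid}(ii), $\del_+$ is injective on $N^{h,n}$ for $h\geq1$. By Lemma
\ref{rigid}(i), the sequence
$0\to\A^{\bullet,n-2}\to\A^{\bullet,n}\to N^{\bullet,n}\to0$ is exact. So by
Lemma \ref{dolb}, $Q_+$ and $\Qb_+$ are exact at $N^{h,n}$ for $h\geq1$. Set
$m=d-2\geq1$ and, for all $n$,
\begin{equation}
P^n=\A^{m,n}/(Q_+\A^{m-1,n}+\Qb_+\A^{m-1,n}).
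\end{equation}
For $n\geq3$, Lemma \ref{one} says that $Q_+\Qb_+$ maps $P^n/\del_-P^{n-2}$
isomorphically onto the $(Q_+,\Qb_+)$-invariants of weight $(d,n)$ modulo total
derivatives. This map commutes with $Q_-$ and $\Qb_-$. We use it for $n=d$ and
$n=d+1$. The space we seek is then that of the $(Q_-,\Qb_-)$-invariants in $P^d$,
modulo $\del_-P^{d-2}+Q_-\Qb_-P^{d-2}$.

{\it Step 2.} The operator $\del_-$ is injective on $P^n$ for $n\geq1$. To see
this, let $M\in\A^{m,n}$ obey $\del_-M=Q_+X+\Qb_+Y$. Applying $Q_+\Qb_+$ gives
$\del_-(Q_+\Qb_+M)=\del_+(Q_+X)$. By Lemma \ref{rigid}(ii), $Q_+\Qb_+M$ lies in
$\del_+\A$. By Lemma \ref{one}(i), applied to $\A^{\bullet,n}$, $M$ lies in
$\ker Q_++\ker\Qb_+$. By Lemma \ref{dolb}, it vanishes in $P^n$. So Lemma
\ref{one}(ii) applies to $P$, and the space we seek is
$\bigoplus_{q_-}H^{d-1}(P,q_-)$.

{\it Step 3.} Let $\Z^h(q_+)$ be the kernel of $q_+$ on $\A^{h,\bullet}$. The two
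kernels intersect trivially for $h\geq1$, since $\del_+$ is injective. With Lemma
\ref{dolb} we get exact sequences of $q_-$-complexes
\begin{gather}
0\to\Z^m(Q_+)\oplus\Z^m(\Qb_+)\to\A^{m,\bullet}\to P\to0,\\
0\to\Z^{h-1}(q_+)\to\A^{h-1,\bullet}\xrightarrow{\ q_+\ }\Z^h(q_+)\to0,
\qquad h\geq1.
\end{gather}
The middle terms have no $q_-$-cohomology in positive degree. The connecting maps
therefore give
\begin{equation}
H^{d-1}(P,q_-)\cong\bigoplus_{q_+}H^d(\Z^m(q_+),q_-)\cong
\bigoplus_{q_+}H^{d+m}(\Z^0(q_+),q_-).
\end{equation}
By Lemma \ref{dolb}, the inclusion of $\Z^0(q_+)$ in the double complex $\A$
induces an isomorphism on cohomology. As $d+m=2d-2$, this proves the first claim.

The connecting maps of the second sequence send $q_+Y$ to $q_-Y$, and the sum of
these two is exact for $q_++q_-$. So the isomorphism from $H^d(\Z^m(q_+),q_-)$ to
$H^{2d-2}(\A,q_++q_-)$ is induced by the inclusion, up to a sign. For an F-term
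write $O=q_+Y$, so that $\bar q_+\bar q_-O\simeq\pm Q_+\Qb_+\bar q_-Y$. Step 2
assigns to $\bar q_-Y$ the class of $Y$ in $H^{d-1}(P,q_-)$. Step 3 sends this to
$q_-Y\in\Z^m(q_+)$, which is cohomologous to $-O$.
\end{proof}

\subsection{Regular points}

Put $s=\Qb_++\Qb_-$. At a regular point define
\begin{equation}
\eta_{\pm i}=\Qb_\pm K_i,\qquad e_i=\Qb_+\Qb_-K_i .
\end{equation}
The field equation of the chiral superfield $z^i$ is $e_i=0$. So on-shell
$\eta_{\pm i}$ is annihilated by both $\Qb_+$ and $\Qb_-$. Moreover
$\eta_{+i}+\eta_{-i}=sK_i$ is exact.

\begin{lemma}\label{poly}
At a regular point, $H^n(\A,s)$ is the space of holomorphic $n$-vector fields
$\alpha(z)$ in the chiral coordinates, represented by
$\alpha^{i_1\ldots i_n}(z)\,\eta_{+i_1}\cdots\eta_{+i_n}$.
\end{lemma}

\begin{proof}
Define $\rho_-$ and $u_-$ as in eq.~(\ref{pairs}), using $J_-$. Let $\cal E$ be
generated by $C^\infty(U)$ and $\rho_\pm$. By eq.~(\ref{incl}) and its analogue
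for $\Qb_-$, the element $\Qb_-\rho_+=-\Qb_+\Qb_-\bar\zeta$ lies in both
$\A^{1,0}\rho_-$ and $\rho_+\A^{0,1}$, and hence in $\cal E$. The same holds for
$\Qb_+\rho_-$, so $\cal E$ is a subcomplex. Next, $su_\pm$ differs from
$\Qb_\pm u_\pm$ by a polynomial in generators of lower total weight, so we may
use it as a generator instead. The pairs $(u_\pm,su_\pm)$ then drop out, and
$H(\A,s)=H({\cal E},s)$.\footnote{Regularity has not been used so far. At any
point $\cal E$ is the Lie algebroid complex of one of the two generalized complex
structures \cite{KL}.}

Evaluate $Q^4K$ on constant fields whose only non-zero components have weight
$(0,0)$ or $(1,1)$. By eq.~(\ref{red}), the result is a non-degenerate quadratic
form in the latter: $g_{ab}$ on $D_+D_-\phi$, plus the pairing of $D_-\Lambda_+$
with $D_+\Lambda_-$. A direct evaluation gives
\begin{equation}
\pm K_{x\bar x}\,(Q_+Q_-x)(\Qb_+\Qb_-\bar x)\pm
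K_{v\bar v}\,(Q_+\Qb_-v)(\Qb_+Q_-\bar v),
\end{equation}
with $x=(z,l,r)$ and $v=(w,l,\bar r)$. Thus the matrix $K_{x\bar x}$ is
invertible, which means that
\begin{equation}
dz,\ dw,\ d\bar w,\ dl,\ dr,\ dK_z,\ dK_l,\ dK_r \label{basis}
\end{equation}
is a basis of the complexified cotangent space $T^*$.

Let $T_\pm^*$ be the $(1,0)$-forms of $J_\pm$. The degree one part of $\cal E$
consists of the sections of $T^*/T^*_+\oplus T^*/T^*_-$, with $sf=(df,df)$ and
$\eta_{+i}=(dK_i,0)$. Suppose $c^i\eta_{+i}=(\lambda,\lambda)$ at some point.
Then $\lambda\in T_-^*$ and $c^idK_i-\lambda\in T_+^*$. By (P1) and
eq.~(\ref{basis}), $c=0$ and $\lambda$ is a combination of the $dz^i$. Let $y$
denote the real coordinates other than $z,\bar z$. We conclude that $s\bar z$,
$sy$ and $\eta_+$ are independent, and by counting they are a basis.

So $\cal E$ is the exterior algebra on the closed elements $\eta_{+i}$, tensored
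with the complex of forms in $d\bar z$ and $dy$ with differential
$\bar\del_z+d_y$. On a ball, the Poincar\'e lemma in $y$ and the Dolbeault lemma
in $z$ leave only the holomorphic functions of $z$.
\end{proof}

For a holomorphic $2p$-vector $\beta(z)$ define
\begin{equation}
O_\beta=\beta^{i_1\ldots i_{2p}}(z)\,\eta_{+i_1}\cdots\eta_{+i_p}\,
\eta_{-i_{p+1}}\cdots\eta_{-i_{2p}} .
\end{equation}
It has weight $(p,p)$ and class $(-1)^p\beta$. Let $O'_\gamma$ be its mirror
image, for a holomorphic $2p$-vector $\gamma(w)$. Combining the proposition with
Lemma \ref{poly} and taking real parts, we find that every real invariant of
dimension $p+1\geq3$ has the form
\begin{equation}
I\simeq Q^4M+F,\qquad F=Q_+Q_-O_\beta+Q_+\Qb_-O'_\gamma+\mbox{c.c.}, \label{normal}
\end{equation}
with $M$ real and with $\beta$ and $\gamma$ unique.

\section{Higher derivative $\sigma$-models in superspace}

\subsection{Adding one order}

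Let $L$ be a $(2,2)$ theory near a regular point. Suppose that, after a field
redefinition,
\begin{equation}
L\simeq\wt L+t^kI+O(t^{k+1}), \label{hyp}
\end{equation}
where $\wt L$ is the reduction of
$Q^4(K+tK_{(1)}+\cdots+t^{k-1}K_{(k-1)})$. For $k=1$ this is true by (P2). We
claim that $I$ is an invariant.

Let $\wt q$ be the supersymmetries of $\wt L$. Then $q^L-\wt q=O(t)$ and
$(q^L-\wt q)L\simeq-t^kqI+O(t^{k+1})$. Up to a total derivative of order $t$, the
left-hand side is a combination of the field equations of $L$. So in $\A_L$
\begin{equation}
t^kqI=\del_-X-\del_+Y+O(t^{k+1}),\qquad X,Y=O(t).
\end{equation}
Suppose $(X,Y)$ starts at order $t^h$ with $1\leq h<k$. Its leading term is then
conserved in $\A$. Lemma \ref{rigid}(ii) applies, with $(m,n)$ equal to $(h,h)$
plus the weight of $q$, and shows that this term is $(\del_+G,\del_-G)$.
Subtracting $t^h(\del_+G,\del_-G)$, computed in $\A_L$, raises the order of
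$(X,Y)$ and leaves its divergence unchanged. Eventually $X,Y=O(t^k)$, so
$qI\simeq0$ in $\A$, as claimed.

We can now use eq.~(\ref{normal}) with $p=k+1$. Lift $M$ to a real element
$K_{(k)}$ of $\wh\B$, and read $F$ as an element of $\wh\B$. In $\B$ we get
$I\simeq(Q^4K_{(k)}+F)|_{\Lambda=0}+X^AE_A$ for some real $X^A$. The redefinition
$\varphi^A\to\varphi^A-t^kX^A$ removes the last term. Modulo $t^{k+1}$, $L$ is
then the reduction of
\begin{equation}
\wh L=Q^4\K+t^kF,\qquad\K=K+tK_{(1)}+\cdots+t^kK_{(k)} . \label{Lhat}
\end{equation}
If $\beta=\gamma=0$, eq.~(\ref{hyp}) holds at the next order.

\subsection{The obstruction}

\begin{lemma}\label{obs}
In eq.~(\ref{Lhat}), $\beta=0$ if and only if there are operators
${\bf z}^i=z^i+O(t)$ in $\A_L$ with $s^L{\bf z}^i=O(t^{k+1})$. The mirror
statement holds for $\gamma$.
\end{lemma}

\begin{proof}
We first find the supersymmetries of $\wh L$ modulo $t^{k+1}$. Off-shell one has
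$\Qb_+\eta_{-i}=e_i$ and $\Qb_-\eta_{+i}=-e_i$. The term $Q_+Q_-O_\beta$ is
annihilated by $Q_\pm$, while
\begin{equation}
\Qb_\pm(Q_+Q_-O_\beta)\simeq Q_+Q_-(\Xi^i_\pm e_i),\qquad
\Xi_\pm^i=\pm\frac{\del O_\beta}{\del\eta_{\mp i}},
\end{equation}
with left derivatives. A variation of the chiral multiplets changes $Q^4K$ by
$-Q_+Q_-(\delta z^ie_i)$, up to a total derivative. Let $\epsilon$ be an odd
constant. The variation under $\epsilon\Qb_\pm$ is thus cancelled if we also vary
the independent components $z$, $Q_+z$, $Q_-z$ and $Q_+Q_-z$ by $t^k$ times
$\epsilon\Xi_\pm$, $Q_+(\epsilon\Xi_\pm)$, $Q_-(\epsilon\Xi_\pm)$ and
$Q_+Q_-(\epsilon\Xi_\pm)$. The other three terms of $F$ are treated in the same
way, and they only correct the transformations of the $\bar z$, $w$ and $\bar w$
multiplets. By the uniqueness noted after Lemma \ref{rigid}, we have found the
$q^L$ on $\A_L$ modulo $t^{k+1}$. In particular
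\begin{equation}
s^Lz^i=t^k\Xi^i+O(t^{k+1}),\qquad\Xi^i=\Xi_+^i+\Xi_-^i. \label{sz}
\end{equation}
Since $\eta_-$ is cohomologous to $-\eta_+$, the class of $\Xi^i$ is
\begin{equation}
[\Xi^i]=(-1)^{p+1}\,2p\,\beta^{i\,i_2\ldots i_{2p}}\,
[\eta_{+i_2}\cdots\eta_{+i_{2p}}]. \label{class}
\end{equation}
If $\beta=0$, we take ${\bf z}^i=z^i$.

For the converse we need to know that every class of $H(\A,s)$ extends to an
$s^L$-closed operator modulo $t^k$. To that order $\wh L=Q^4\K$. Integrating by
parts in superspace, write the variation of $\K$ under a chiral $\delta z$ as
$\delta z^i\pi_i$, where $\pi_i=K_i+O(t)$. The field equation of $z^i$ is
$\Qb_+\Qb_-\pi_i=0$. So $z^i$ and $\Qb_+\pi_i$ are $s^L$-closed modulo $t^k$. By
Lemma \ref{poly}, the operators
$\alpha^{i_1\ldots i_n}(z)\,\Qb_+\pi_{i_1}\cdots\Qb_+\pi_{i_n}$ give the required
extensions.

Now suppose ${\bf z}^i$ exists, and put $\Psi={\bf z}^i-z^i$. Then $\Psi=O(t)$
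and $s^L\Psi=-t^k\Xi^i$ modulo $t^{k+1}$. If $\Psi$ starts at order $t^h$ with
$1\leq h<k$, its leading coefficient is $s$-closed. It therefore equals a
polyvector plus $sG$ for some $G$. Subtract from $\Psi$ the product of $t^h$ with
the sum of the extended polyvector and $s^LG$. This raises the order of $\Psi$.
It does not change $s^L\Psi$ modulo $t^{k+1}$, because $h\geq1$. Eventually
$\Psi=O(t^k)$, so $\Xi^i$ is $s$-exact. By eq.~(\ref{class}) and Lemma
\ref{poly}, $\beta=0$.
\end{proof}

\subsection{All orders}

We can now prove the theorem. If (a) holds, the lowest components of the chiral
and twisted chiral superfields are the operators required in (b). This argument
also covers Lagrangians with additional off-shell F-terms, and other choices of
coordinates and potential for the same $(g,b,J_\pm)$. Indeed, by (P1) and
eq.~(\ref{basis}) the $dz^i$ span $T_+^*\cap T_-^*$, so any two sets of chiral
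coordinates are holomorphic functions of each other. The same is true of the
twisted chiral ones.

If (b) holds, Lemma \ref{obs} gives $\beta=\gamma=0$ at every order, and the
induction of section 4.1 never stops. The $k$-th field redefinition is the
identity modulo $t^k$, so the product of all of them is a well defined formal
series. The ball $U$ is the same at all orders. This proves (a).

It remains to check that $\beta=\gamma=0$ at every order in the three cases.
\begin{enumerate}
\item Let $R$ be the vector R-symmetry. Then $s^LR=(R-1)s^L$ and $Rz^i=O(t)$. At
leading order $\Xi^i$ has charge $2p-1=2k+1$. By eq.~(\ref{sz}),
\begin{equation}
s^L\Big(1-\frac R{2k}\Big)z^i=\Big(1-\frac{R-1}{2k}\Big)t^k\Xi^i+O(t^{k+1})
=O(t^{k+1}).
\end{equation}
So $\beta=0$ by Lemma \ref{obs}. The axial R-symmetry gives $\gamma=0$.
\item The polyvectors have degree $2k+2\geq4$, so they vanish if $n_c,n_t\leq3$.
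\item If $L$ is even in $t$, we can keep $\K$ and the field redefinitions even in
$t$, and $I=0$ for odd $k$. For even $k$ the degree is $2k+2\geq6$, so the
polyvectors vanish if $n_c,n_t\leq5$.
\end{enumerate}
The statements about the target follow because its dimension is
$2n_c+2n_t+4n_s$. The theories for which (a) and (b) fail are constructed in
section 5.2.

\section{Examples}

\subsection{Hyper-K\"ahler manifolds and WZW models}

On a hyper-K\"ahler manifold take $J_+$ and $J_-$ to be two anticommuting complex
structures. Then $J_+\pm J_-$ are invertible, every point is regular, and
$n_c=n_t=0$. So any higher derivative completion that preserves these
supersymmetries, in particular any $(4,4)$ completion, locally follows from a
single Lagrangian of semi-chiral fields. This extends the hyper-K\"ahler
potential proposed in \cite{st} to all orders and holds in any dimension.

The groups $SU(2)\times U(1)$ and $SU(2)\times SU(2)$ of \cite{st} fall under the
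second case of the theorem. Near a regular point, all $(2,2)$ corrections to
these WZW models can be written with the superfields of the uncorrected model.

\subsection{Complex linear superfields}

Fix $p\geq2$ and take $2p$ complex linear superfields, $\Qb_+\Qb_-\Sigma_i=0$.
The spinors $\Qb_\pm\Sigma_i$ are chiral off-shell. Therefore
\begin{gather}
\wh L=-Q^4(\Sigma\cdot\bar\Sigma)+t^{p-1}\big(Q_+Q_-O+\mbox{c.c.}\big),\label{ex}\\
O=\epsilon^{i_1\ldots i_{2p}}\,\Qb_+\Sigma_{i_1}\cdots\Qb_+\Sigma_{i_p}\,
\Qb_-\Sigma_{i_{p+1}}\cdots\Qb_-\Sigma_{i_{2p}},\nonumber
\end{gather}
is exactly supersymmetric. To reduce it to $(1,1)$ superspace, put
$\Lambda_\pm=Q_\pm\Sigma$. Then $\Qb_\pm\Sigma=D_\pm\Sigma-\Lambda_\pm$, and the
constraint becomes $Q_+Q_-\Sigma=-D_+D_-\Sigma+D_+\Lambda_--D_-\Lambda_+$. Using
also $Q_+Q_-\bar\Sigma=0$, we find
\begin{align}
Q_+Q_-(\Sigma\cdot\bar\Sigma)={}&-\bar\Sigma\cdot D_+D_-\Sigma
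+\Lambda_-\cdot\bar\Lambda_+-\Lambda_+\cdot\bar\Lambda_-\nonumber\\
&+D_+(\Lambda_-\cdot\bar\Sigma)-D_-(\Lambda_+\cdot\bar\Sigma).
\end{align}
Set $z=\bar\Sigma$. Since $Q^4\simeq-D_+D_-Q_+Q_-$, and $Q_+Q_-O=D_+D_-O$ for
chiral $O$,
\begin{equation}
\wh L\simeq L_0+D_+D_-\big[\Lambda_-\cdot\bar\Lambda_+-\Lambda_+\cdot\bar\Lambda_-
+t^{p-1}(O+\bar O)\big], \label{ex11}
\end{equation}
where $L_0$ is the flat K\"ahler model with $K=z\cdot\bar z$.

The $\Lambda_\pm$ are auxiliary and can be eliminated as in section 2.2. At
$\Lambda=0$ the transformations are those of $L_0$, because
$\Qb_\pm z=\bar\Lambda_\pm$. We thus obtain a $(2,2)$ theory on $\mathbb C^{2p}$,
to all orders, as a series in $t^{p-1}$. Its first correction is the F-term of
eq.~(\ref{normal}) with $\beta=\epsilon\neq0$. As a check, the $\Lambda$
equations of (\ref{ex11}) read
$\Qb_\pm z^i=\pm t^{p-1}\del O/\del(\Qb_\mp\Sigma_i)$, in agreement with
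eq.~(\ref{sz}).

By Lemma \ref{obs}, condition (b) fails. No field redefinition turns this theory,
with its given supersymmetries, into an off-shell $\sigma$-model of chiral,
twisted chiral and semi-chiral superfields. For $p=2$ the target has dimension
eight. For $p=3$ it has dimension twelve, and all terms have even dimension. So
the bounds in the second and third cases of the theorem are sharp. Finally,
eq.~(\ref{ex}) preserves the axial R-symmetry, and its mirror image preserves the
vector one. Neither R-symmetry can therefore be omitted from the first case.

\end{document}
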